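# Uniqueness in determining arbitrary periodic refractive indices with a single incident direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fixed angle inverse problem for penetrable gratings in $\mathbb R^d$, $d\ge2$. We prove that every bounded periodic refractive index that is not stratified is uniquely determined, together with its substrate, by the field of a plane wave with one incident direction, recorded on a small patch over an arbitrarily short frequency band. The reflected field suffices whenever the substrate differs from the cover. The index may be discontinuous, complex-valued and of any size, and it may obey an unknown analytic dispersion law. Almost every direction works, and for relief gratings we give an explicit set of admissible directions. In two dimensions we also treat TM polarization. The proof continues the data around the Rayleigh frequencies, which turns diffracted orders into new incident waves.

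## 1. Introduction

A common way to inspect a diffraction grating is to illuminate it from one fixed direction and record the reflected field over a range of frequencies. This amounts to sending in a single plane wave pulse. The basic question is whether such an experiment determines the structure. We answer it without assumptions on the shape, smoothness or number of the materials in the grating.

Most uniqueness theorems for gratings concern one interface between homogeneous media. A perfectly reflecting profile is determined by all quasi-periodic incident waves (Kirsch [12]), or by finitely many frequencies if its height is bounded a priori (Hettlich and Kirsch [8]). Elschner and Yamamoto [6] obtained a multi-frequency theorem for a penetrable profile, with data on both sides. Xiang and Hu [23] showed by corner analysis that a rectangular profile and the constant index below it are determined by one plane wave at one frequency. They treated TM polarization in [24]. The recovery of a complex-valued refractive index *function* is raised as a problem at the end of [23].

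For inhomogeneous periodic layers, uniqueness was proved in [9, 25] from infinite families of incident fields, under structural restrictions on the index. See also the recent work [5] on bi-periodic indices. With one incident direction, both the data and the index depend on $d$ variables, and one meets the periodic form of the fixed angle inverse scattering problem. For compactly supported Schrödinger potentials, Stefanov [21] proved generic uniqueness. Rakesh and Salo [19, 20] proved uniqueness from two opposite directions, or from one direction under symmetry conditions; see also [10]. A variable wave speed is harder, because the rays are unknown. The one-direction results known to us concern speeds close to a constant [16], or distinguish the medium from the constant one [18].

Our main result, Theorem 2.1, has three features.

1. It holds for every bounded periodic index that varies in the horizontal variables, and identifies it among all bounded periodic indices. There is no smallness, regularity or ray condition.
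2. Only reflection data are needed if the substrate differs from the cover. The substrate need not be known.
3. The index may depend analytically on the frequency in an unknown way. In particular, permittivity and conductivity are recovered simultaneously.

The direction must avoid a null set that depends on the true medium, but not on the competing one. In the class considered, neither this proviso nor the exclusion of stratified media can be removed (Proposition 2.4). For relief gratings, including those of [23], an explicit arithmetic condition on the direction suffices (Theorem 2.2). Theorem 2.3 treats TM polarization. Unlike [23], we use a band of frequencies. One frequency cannot determine a complex index function (Remark 4.3).

Our approach uses the square root branch points of the field at the Rayleigh frequencies, or Wood anomalies. Going around such a point changes one outgoing order into an incoming one. The data therefore contain the response to incident waves that were never sent. We show that enough of these waves occur, and then pass to zero frequency, where the problem becomes linear.

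Several ingredients are classical. Threshold singularities, and the relations between the sheets of a multichannel scattering matrix, go back to Wigner [22], Le Couteur [14] and Newton [17]. The low-frequency reduction to products of harmonic functions is in the spirit of Lavrent'ev [13] and Calderón [4]. Lemmas 3.4 and 3.5 are variants of gap and density theorems [3, 15], and Section 5 uses an estimate of the kind found in Ikehata's enclosure method [11]. One measurement can also encode many through a specially designed source [7]. Here the source is an ordinary plane wave, and the grating itself does the encoding.

Section 2 states the results and Section 3 collects lemmas. Sections 4–6 prove the three theorems. The forward problem is treated in the appendix, Section 7, and Section 8 lists what remains open.

## 2. Mathematical formulation and main results

Write $x=(x',x_d)\in\mathbb R^{d-1}\times\mathbb R$. All media are periodic in $x'$ with respect to a given lattice. Let $\mathbb T$ be the quotient torus, with total measure one, and let $\Gamma$ be the dual lattice, so that $\{e^{im\cdot x'}\}_{m\in\Gamma}$ is an orthonormal basis of $L^2(\mathbb T)$. Fix $h>0$ and set $\Omega=\mathbb T\times(-h,0)$.

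Let $\mathcal Q$ be the class of functions $q(x,k)$ with the following properties:

- $k\mapsto q(\cdot,k)$ is holomorphic, with values in $L^\infty(\mathbb T\times\mathbb R;\mathbb C)$, in a connected neighborhood of $[0,\infty)$;
- $q=q_+:=1$ for $x_d>0$, and $q=q_-$ for $x_d<-h$, where $q_-$ is a constant independent of $k$ with $\operatorname{Re}q_->0$ and $\operatorname{Im}q_-\ge0$.

The main example is a bounded function $q(x)$ independent of $k$, which we call *non-dispersive*. We call $q$ *stratified* if it is independent of $x'$ for every $k$.

Set $\rho=\min\{1,\operatorname{Re}q_-\}^{1/2}$ and $B_q=\{s\in\mathbb R^{d-1}:|s|<\rho\}$. For $s\in B_q$ put $c_\pm=\sqrt{q_\pm-|s|^2}$. The incident wave is
$$u^i=e^{ik(s\cdot x'-c_+x_d)},\qquad k>0 .$$
We refer to $s$ as its direction and put $\alpha=ks$. The total field $u$ is such that $e^{-i\alpha\cdot x'}u$ is periodic, and it satisfies
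$$\Delta u+k^2q(x,k)u=0\quad\text{in }\mathbb R^d,\tag{2.1}$$
$$u=u^i+\sum_{m\in\Gamma}A_m^+e^{i(\alpha+m)\cdot x'+i\beta_m^+x_d}\ \ (x_d>0),\qquad u=\sum_{m\in\Gamma}A_m^-e^{i(\alpha+m)\cdot x'-i\beta_m^-x_d}\ \ (x_d<-h).\tag{2.2}$$
Here
$$\beta_m^\pm=\sqrt{k^2q_\pm-(\alpha+m)\cdot(\alpha+m)} .\tag{2.3}$$
The square root is positive on the positive axis and is cut along the negative imaginary axis. For $d=2$ this is TE polarization, and $s$ is the sine of the incident angle. The problem is uniquely solvable outside a locally finite set of wave numbers (Lemma 3.2). We always discard that set.

Let $\Sigma^+$ and $\Sigma^-$ be non-empty open subsets of horizontal planes lying in $x_d>0$ and $x_d<-h$, respectively. The measurement set is
$$\Sigma=\Sigma^+\ \text{ if }q_-\ne1,\qquad \Sigma=\Sigma^+\cup\Sigma^-\ \text{ if }q_-=1 .$$
Let $K\subset(0,\infty)$ be any set with an accumulation point in $(0,\infty)$. We say that $q$ is **determined by the direction $s$** if the only $\tilde q\in\mathcal Q$ with $s\in B_{\tilde q}$ whose total field satisfies
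$$\tilde u(x,k)=u(x,k)\qquad\text{for all }x\in\Sigma,\ k\in K\tag{2.4}$$
is $\tilde q=q$.

**Theorem 2.1.** *Let $d\ge2$ and suppose that $q\in\mathcal Q$ is not stratified. There is a null set $E\subset B_q$, depending only on $q$ and at most countable if $d=2$, such that $q$ is determined by each direction $s\in B_q\setminus E$.*

For $m\ne0$, the function $\beta_m^+$ has exactly one positive zero, the Rayleigh frequency
$$k_m(s)=\frac{m\cdot s+\sqrt{(m\cdot s)^2+(1-|s|^2)|m|^2}}{1-|s|^2}.\tag{2.5}$$
We call $s$ *non-resonant* if:

- **(N1)** the numbers $k_m$, $m\in\Gamma\setminus\{0\}$, are distinct;
- **(N2)** either $q_-=1$, or $k_m^2q_-\ne|k_ms+p|^2$ for all $m\in\Gamma\setminus\{0\}$ and $p\in\Gamma$.

Almost every direction is non-resonant (Lemma 3.6). If $d=2$ and $q_-$ is real, (N2) holds whenever the four numbers $(\sqrt{q_-}\pm s)/(1\pm s)$, with independent signs, are irrational.

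**Theorem 2.2.** *Let $q\in\mathcal Q$ be real and non-dispersive, with $q_-\ne1$ and $q_{\min}:=\operatorname{ess\,inf}q>0$. Let $b$ be the maximum of $x_d$ on the essential support of $q-1$. Assume that*

1. *the plane $x_d=b$ is not contained in this support;*
2. *in some layer $b-\delta<x_d<b$, either $q\ge1$ a.e. or $q\le1$ a.e.*

*Then $q$ is determined by every non-resonant direction with $|s|^2<q_{\min}$. If $d=2$, condition (N1) is not needed. In particular, normal incidence is then allowed if $\sqrt{q_-}$ is irrational.*

Condition 1 says that the grating has a groove. Condition 2 is automatic if $q\ge1$. Thus the theorem covers any non-flat relief made of an arbitrary inhomogeneous dielectric.

For TM polarization let $d=2$ and $\Gamma=\mathbb Z$. Let $\mathcal P$ be the class of real functions $\varepsilon\in L^\infty(\mathbb T\times\mathbb R)$ that have a positive lower bound, equal $\varepsilon_+:=1$ for $x_2>0$, and equal a constant $\varepsilon_-$ for $x_2<-h$. Equation (2.1) is replaced by $\nabla\cdot(\varepsilon^{-1}\nabla u)+k^2u=0$, and (2.2)–(2.3) hold with $q_\pm=\varepsilon_\pm$.

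**Theorem 2.3.** *Let $\varepsilon\in\mathcal P$ have minimal period $2\pi$, with $\varepsilon_-\ne1$. For all but countably many $s$ with $s^2<\min\{1,\varepsilon_-\}$ the following holds. If $\tilde\varepsilon\in\mathcal P$, $\tilde\varepsilon_->s^2$, and the two TM fields agree on $\Sigma^+$ for $k\in K$, then $\tilde\varepsilon=\varepsilon$.*

**Proposition 2.4.** *For every stratified $q\in\mathcal Q$ and every $s\in B_q$, there is a non-stratified $\tilde q\in\mathcal Q$ with the same total field outside the layer at all wave numbers.*

Consequently, a medium in $\mathcal Q$ is determined by some direction if and only if it is not stratified. Also, every direction is exceptional for some non-stratified medium.

## 3. Preliminary lemmas

We need general incident modes and complex parameters. The signs $+$ and $-$ label the upper and lower sides of the layer, with boundaries at $z_+=0$ and $z_-=-h$.

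Let $u_m^\eta$ be the solution of (2.1) whose only incoming wave is $e^{i(\alpha+m)\cdot x'-i\eta\beta_m^\eta x_d}$, on the side $\eta$. Let $S_{pm}^{\omega\eta}(k,\alpha)$ be its coefficient of the outgoing wave $e^{i(\alpha+p)\cdot x'+i\omega\beta_p^\omega x_d}$ on the side $\omega$. Thus $u=u_0^+$ and $A_p^\omega=S_{p0}^{\omega+}$.

To be precise, put $X=H^1(\Omega)$ and $\nabla_\alpha=\nabla+i(\alpha,0)$. Write $v_p^\pm$ for the Fourier coefficients of $v(\cdot,z_\pm)$, and define
$$\mathfrak a(v,\varphi)=\int_\Omega\big(\nabla_\alpha v\cdot\nabla_{-\alpha}\overline\varphi-k^2qv\overline\varphi\big)\,dx-i\sum_\pm\sum_{p\in\Gamma}\beta_p^\pm v_p^\pm\overline{\varphi_p^\pm}.\tag{3.1}$$
The periodic part $v=e^{-i\alpha\cdot x'}u_m^\eta$ is the solution of
$$\mathfrak a(v,\varphi)=-2i\beta_m^\eta e^{-i\eta\beta_m^\eta z_\eta}\,\overline{\varphi_m^\eta}\qquad\text{for all }\varphi\in X,\tag{3.2}$$
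and $u_m^\eta$ is extended outside $\Omega$ by its Rayleigh series. We denote the operator of the form (3.1) by $\mathcal A$.

Let $I=\{+\}$ if $q_-\neq1$, and $I=\{+,-\}$ if $q_-=1$. We use the blocks and columns
$$S_{pm}=(S_{pm}^{\omega\eta})_{\omega,\eta\in I},\qquad A_p=(A_p^\omega)_{\omega\in I}.$$
They are scalars when $q_-\ne1$. The next two lemmas are proved in the appendix.

**Lemma 3.1.** *Let $0<r<\rho$. There are $\kappa_0,c>0$ such that, for $k=i\kappa$ with $0<\kappa<\kappa_0$ and for $\alpha\in\mathbb C^{d-1}$ with $|\operatorname{Im}\alpha|<r\kappa$, the numbers $\gamma_p^\pm:=-i\beta_p^\pm$ have positive real parts and*
$$\operatorname{Re}\mathfrak a(v,v)\ge c\big(\|\nabla_{\operatorname{Re}\alpha}v\|_{L^2}^2+\kappa\|v\|_{L^2}^2\big).\tag{3.3}$$
*In this region the coefficients $S_{pm}^{\omega\eta}(i\kappa,\alpha)$ are jointly analytic, and holomorphic in $\alpha$.*

**Lemma 3.2.** *Fix $s\in B_q$ and let $\alpha=ks$.*

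1. *Near each $k_*>0$, the operator $\mathcal A$ extends to a holomorphic function of $\zeta=\sqrt{k-k_*}$ that is invertible for small $\zeta\ne0$. Those $\beta_p^\pm$ that vanish at $k_*$ are odd in $\zeta$, with a simple zero. All others are even.*
2. *Each $S_{pm}^{\omega\eta}$ is meromorphic in every such variable $\zeta$, and is meromorphic in $k$ near $0$.*
3. *Suppose that a polynomial in finitely many of these coefficients, for one or two media, vanishes on a set of wave numbers with an accumulation point in $(0,\infty)$. Then it vanishes identically in every variable $\zeta$. It also vanishes at $(k,\alpha)=(i\kappa,i\kappa s)$ for $0<\kappa<\kappa_0$, where $\kappa_0$ is given by Lemma 3.1 for any $r\in(|s|,\rho)$.*

For a fixed direction, the notation $\equiv0$ refers to the situation in part 3.

**Lemma 3.3.** *Let $\alpha_0\in\mathbb R^{d-1}$, $s\in B_q$, $k=i\kappa$ and $\alpha=\alpha_0+i\kappa s$, and let $\kappa\to0^+$.*

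1. *If $\alpha_0=0$, then $A_0^+\to T-1$, where $T=2c_+/(c_++c_-)$.*
2. *Let $\tilde q\ne q$ be in $\mathcal Q$, with $\tilde q_-=q_-$. Write $q-\tilde q=k^Nf+O(k^{N+1})$ with $f\ne0$, and set*
$$F_n(\sigma)=\int_\Omega f(x)e^{-in\cdot x'+\sigma x_d}\,dx .$$
*If $\alpha_0+m\ne0$ and $\alpha_0+p\ne0$, then*
$$\frac{2|\alpha_0+p|}{k^{N+2}}\big(S_{pm}^{\omega\eta}-\tilde S_{pm}^{\omega\eta}\big)\longrightarrow F_{p-m}\big(\omega|\alpha_0+p|+\eta|\alpha_0+m|\big).\tag{3.4}$$
*For $\alpha_0=m=0$, $\eta=+$ and $p\ne0$, the same holds with an extra factor $T$ on the right.*

*Proof.* By (3.3), $\|\mathcal A^{-1}\|=O(\kappa^{-1})$. Hence a function that solves (3.2) up to an error $O(\kappa^2)\|\varphi\|_X$ differs from the solution by $O(\kappa)$ in $X$.

If $\alpha_0+m\ne0$, such a function is $e^{im\cdot x'+\eta\gamma_m^\eta x_d}$. Indeed, it solves the problem for the homogeneous medium $q_\eta$ exactly, and $\gamma_m^+-\gamma_m^-=O(\kappa^2)$.

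If $\alpha_0=m=0$ and $\eta=+$, such a function is $v^\circ=T(1+\kappa c_-x_d)$, because
$$\mathfrak a(v^\circ,\varphi)=T\kappa\Big[c_-\big(\overline{\varphi_0^+}-\overline{\varphi_0^-}\big)+c_+\overline{\varphi_0^+}+c_-\overline{\varphi_0^-}\Big]+O(\kappa^2)\|\varphi\|_X$$
and the first term equals $2\kappa c_+\overline{\varphi_0^+}$. This proves part 1.

Now let $w$ be the solution $\tilde u_{-p}^{\,\omega}$ for the medium $\tilde q$ and the parameter $-\alpha$. Apply Green's formula on $\Omega$ to $w$ and $u_m^\eta-\tilde u_m^\eta$. The second function is outgoing on both sides, and pairs of outgoing waves contribute nothing to the boundary terms. Only the incoming wave of $w$ contributes, so
$$2\gamma_p^\omega\big(S_{pm}^{\omega\eta}-\tilde S_{pm}^{\omega\eta}\big)=k^2\int_\Omega(q-\tilde q)\,u_m^\eta\,w\,dx .$$
Inserting the limits of the two solutions gives part 2. ∎

For an entire function $F$ define
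$$\mathcal DF(\sigma,\tau)=\begin{cases}F(\sigma),&q_-\ne1,\\ F(\sigma)F(-\sigma)-F(\tau)F(-\tau),&q_-=1.\end{cases}$$
The determinant over $\omega,\eta\in I$ of the right side of (3.4) is $\mathcal DF_{p-m}(\sigma,\tau)$, where $\sigma$ and $\tau$ are the sum and the difference of $|\alpha_0+p|$ and $|\alpha_0+m|$.

**Lemma 3.4.** *Let $g\in L^1(-h,0)$ and $F(\sigma)=\int_{-h}^0g(t)e^{\sigma t}dt$. Each of the following conditions implies $g=0$.*

1. *$F$ vanishes at distinct positive points $\sigma_j\to\infty$ with $\sum1/\sigma_j=\infty$.*
2. *$\mathcal DF(\sigma_j,\tau_j)=0$ for real sequences such that $\sigma_{j+1}-\sigma_j\to c>0$ and $\tau_j$ is bounded.*

*Proof.* Since $F$ is bounded in $\operatorname{Re}\sigma>0$, part 1 follows from the Blaschke condition. It also gives part 2 when $q_-\ne1$.

Let $q_-=1$ and suppose $g\ne0$. Then $F(\sigma)F(-\sigma)=\int G(t)e^{\sigma t}dt$, where $G$ is nonzero, even, integrable and compactly supported. Put
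$$a=\max\operatorname{supp}G>0,\qquad \Phi(\sigma)=e^{-a\sigma}F(\sigma)F(-\sigma).$$
The function $\Phi$ is bounded in $\operatorname{Re}\sigma\ge0$, and the hypothesis gives $|\Phi(\sigma_j)|\le Ce^{-a\sigma_j}$.

Fix a small $\theta>0$. For large real $y$, interpolate $\Phi$ at the first $n=\lfloor\theta y\rfloor$ points $\sigma_j>y$. They lie in $[y,y+2cn]$ and are at least $c/2$ apart. The absolute values of the Lagrange basis polynomials at $y$ therefore have sum at most
$$\sum_{i=1}^n\frac{(4n)^{n-1}}{(i-1)!\,(n-i)!}\le(8e)^n .$$
Hermite's formula on the circle $|\sigma-y|=y$ bounds the interpolation error at $y$ by $C\big(2cn/(y-2cn)\big)^n$. This is at most $C2^{-n}$ if $6c\theta\le1$. Thus
$$|\Phi(y)|\le C(8e)^{\theta y}e^{-ay}+C2^{-\theta y},$$
which decays exponentially if $\theta$ is small. This contradicts the Paley–Wiener formula
$$\limsup_{y\to\infty}\frac1y\log\Big|\int G(t)e^{yt}dt\Big|=\max\operatorname{supp}G. \qquad ∎$$

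For $M\subset\Gamma\setminus\{0\}$ and $n\in\Gamma$, define the set of numbers
$$\mathcal R_n(M)=\{|m|+|m+n|:m\in M\}.$$

**Lemma 3.5.** *Suppose that $\sum_{\sigma\in\mathcal R_n(M)}1/\sigma<\infty$ for some $n$. Then every open ball of $\mathbb R^{d-1}$ contains the support of a smooth function $\varphi$ with*
$$\int\varphi\,dx'=1,\qquad\int\varphi\,e^{im\cdot x'}dx'=0\quad(m\in M).$$

*Proof.* Let $\mu$ be the uniform probability measure on a sphere of radius $t_0$ about the origin of $\mathbb R^{d-1}$. Choose $t_0$ so that $\hat\mu(\xi)=\int e^{i\xi\cdot x'}d\mu$ vanishes for $|\xi|=1$. Thus $t_0$ is a zero of a Bessel function, and $t_0=\pi/2$ works if $d=2$.

For $\sigma>2|n|$, the ellipsoid $|\xi|+|\xi+n|=\sigma$ has the equation $|L_\sigma(\xi+n/2)|=1$, where $L_\sigma$ is symmetric and $\|L_\sigma\|\le4/\sigma$. Convolve the images of $\mu$ under $L_\sigma$ over all $\sigma\in\mathcal R_n(M)$ with $\sigma>\sigma_0$. The radii of their supports are summable, so the convolution converges to a probability measure $\nu$. Its support lies in an arbitrarily small ball about $0$ if $\sigma_0$ is large. In that case $\hat\nu(n/2)\ne0$ as well.

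The transform of $e^{in\cdot x'/2}\nu$ is therefore nonzero at $0$ and vanishes on $M$ outside a finite set $M_0$. Apply the differential operator with symbol $\prod_{m\in M_0}(|\xi|^2-|m|^2)$. Then mollify, translate and normalize. ∎

**Lemma 3.6.** *The resonant directions form a null set, which is countable if $d=2$.*

*Proof.* It suffices to show that none of the countably many real-analytic functions of $s$ in (N1) and (N2) vanishes identically. By (2.5), $k_m=|m|+m\cdot s+O(|s|^2)$, which settles (N1). Moreover,
$$k_m^2q_--|k_ms+p|^2=q_-|m|^2-|p|^2+2|m|(q_-m-p)\cdot s+O(|s|^2).$$
If this vanishes identically, then $p=q_-m$ and $q_-=q_-^2$, so $q_-=1$. ∎

## 4. Proof of Theorem 2.1: determination of refractive indices

### 4.1. Continuation around a Rayleigh frequency

**Lemma 4.1.** *Assume (N2). Let $k_*$ be one of the numbers (2.5), and put $J=\{m:k_m=k_*\}$. As functions of $\zeta=\sqrt{k-k_*}$,*
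$$\sum_{m\in J}S_{pm}(\zeta)A_m(-\zeta)=\mathbf 1_{\{p\notin J\}}A_p(-\zeta)-A_p(\zeta)\qquad\text{for all }p\in\Gamma.\tag{4.1}$$

*Proof.* The substitution $\zeta\mapsto-\zeta$ leaves $k$, $\alpha$, $q$ and $u^i$ unchanged. By Lemma 3.2 and (N2), it changes the sign of $\beta_m^\eta$ exactly when $m\in J$ and $\eta\in I$.

Hence $u(\cdot,-\zeta)$ solves the same Helmholtz equation as $u(\cdot,\zeta)$. In terms of the exponents $\beta(\zeta)$, its modes $(m,\eta)\in J\times I$ are purely incoming, with amplitudes $A_m^\eta(-\zeta)$. Apart from $u^i$, all its other modes are outgoing. Therefore
$$u(\cdot,-\zeta)-u(\cdot,\zeta)-\sum_{m\in J}\sum_{\eta\in I}A_m^\eta(-\zeta)\,u_m^\eta(\cdot,\zeta)$$
has no incoming wave. Its periodic part lies in the kernel of $\mathcal A(\zeta)$, so it vanishes for small $\zeta\neq0$. Its outgoing coefficients give (4.1). ∎

For a fixed direction, define the set of *excited orders*
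$$M=\{m\in\Gamma\setminus\{0\}:A_m\not\equiv0\}.$$
This set is determined by the data. The following criterion therefore refers only to the measurement.

**Proposition 4.2.** *Let $s\in B_q$ be non-resonant. Then $q$ is determined by $s$ in each of the following cases:*

1. *$M$ contains $\ell,2\ell,3\ell,\dots$ for some $\ell\in\Gamma\setminus\{0\}$;*
2. *$q_-\ne1$ and*
$$\sum_{\sigma\in\mathcal R_n(M)}\frac1\sigma=\infty\qquad\text{for every }n\in\Gamma.\tag{4.2}$$

*Proof.* Assume (2.4).

**Step 1: the substrates and the Rayleigh coefficients agree.** The fields are real-analytic in $x'$ outside the layer. So they agree on the whole plane containing $\Sigma^+$, and $A_p^+=\tilde A_p^+$ on $K$. Lemma 3.2 gives $A_p^+\equiv\tilde A_p^+$. By Lemma 3.3(1), $c_-=\tilde c_-$, that is, $q_-=\tilde q_-$. If $q_-=1$, the data on $\Sigma^-$ now give $A_p^-\equiv\tilde A_p^-$. In both cases $A_p\equiv\tilde A_p$ for all $p$, and $s$ is non-resonant for $\tilde q$ too.

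**Step 2: passage to the excited orders.** Let $m\in M$. By (N1), Lemma 4.1 applies to both media with $J=\{m\}$. Subtracting the two identities gives
$$(S_{pm}-\tilde S_{pm})(\zeta)\,A_m(-\zeta)=0 .$$
The vector $A_m(-\zeta)$ is nonzero for small $\zeta\ne0$. Hence
$$\det(S_{pm}-\tilde S_{pm})\equiv0\qquad(m\in M,\ p\in\Gamma).\tag{4.3}$$

**Step 3: the low-frequency limit.** Suppose $q\ne\tilde q$, and define $f\neq0$ and $F_n$ as in Lemma 3.3. By Lemma 3.2, (4.3) holds at $(i\kappa,i\kappa s)$ for small $\kappa$. Formula (3.4), with $\alpha_0=0$ and $p=m+n$, yields
$$\mathcal DF_n\big(|m+n|+|m|,\ |m+n|-|m|\big)=0\qquad(m\in M,\ m\ne-n).\tag{4.4}$$
Fix $n$. In case 1, take $m=j\ell$. The increments of the first argument tend to $2|\ell|$, and the second argument is bounded by $|n|$, so Lemma 3.4(2) applies. In case 2, Lemma 3.4(1) applies.

Either way, the $n$-th Fourier coefficient of $f(\cdot,x_d)$ vanishes for a.e. $x_d$. Since $n$ is arbitrary, $f=0$, which is a contradiction. ∎

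### 4.2. Almost every direction excites enough orders

We now prove Theorem 2.1. Let $q$ be non-stratified, and let $q^\flat\in\mathcal Q$ be its mean over $x'$. Write $q-q^\flat=k^Nf+O(k^{N+1})$ with $f\ne0$. Since $f$ has horizontal mean zero, there is $\ell\ne0$ for which $F_\ell$ is not identically zero.

**Step 1: consecutive multiples of $\ell$ are coupled.** Fix an integer $j\ge0$ and a rational $r\in(0,\rho)$. Put $m=j\ell$ and $p=m+\ell$. By Lemma 3.4(2) there is a positive integer $t$ with
$$\mathcal DF_\ell\big((2t+1)|\ell|,|\ell|\big)\ne0 .$$
The stratified medium does not couple different modes, so $S^\flat_{pm}=0$. Apply (3.4) to $q$ and $q^\flat$, with $s=0$ and $\alpha_0=(t-j)\ell$. It shows that $\det S_{pm}(i\kappa,\alpha_0)\ne0$ for some $\kappa<\kappa_0$. Fix this $\kappa$.

By Lemma 3.1, $\alpha\mapsto\det S_{pm}(i\kappa,\alpha)$ is holomorphic in the connected tube $|\operatorname{Im}\alpha|<r\kappa$. It is not identically zero, so it cannot vanish on the totally real ball $\{i\kappa s:|s|<r\}$. Therefore
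$$Z_{j,r}=\{s:|s|<r,\ \det S_{pm}(i\kappa,i\kappa s)=0\}$$
is the zero set of a nontrivial real-analytic function.

Let $E$ be the union of all the sets $Z_{j,r}$ and the resonant directions. It depends only on $q$. It is a null set, and it is countable if $d=2$. For $s\in B_q\setminus E$, Lemma 3.2(3) gives
$$\det S_{(j+1)\ell,\,j\ell}\not\equiv0\qquad\text{for all }j\ge0.\tag{4.5}$$

**Step 2: induction.** Fix $s\in B_q\setminus E$. The vector $A_\ell$ is a column of $S_{\ell,0}$, so $\ell\in M$ by (4.5).

Suppose that $m=j\ell\in M$ but $p=m+\ell\notin M$. Then (4.1) reads $S_{pm}(\zeta)A_m(-\zeta)=0$. Hence $\det S_{pm}\equiv0$, contrary to (4.5).

So all positive multiples of $\ell$ lie in $M$, and Proposition 4.2(1) completes the proof of Theorem 2.1. ∎

### 4.3. Sharpness

*Proof of Proposition 2.4.* Let $U(x_d,k)$ solve
$$U''+k^2(q-|s|^2)U=0,\qquad U=e^{-ikc_-x_d}\ \text{ for }x_d<-h .$$
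It is holomorphic in $k$ with values in $W^{2,\infty}(-h,0)$, and $U=1$ at $k=0$. The total field $u$ is a constant multiple of $e^{iks\cdot x'}U$.

Take $\chi=\cos(\ell\cdot x')\chi_0(x_d)$ with $\ell\in\Gamma\setminus\{0\}$ and $0\ne\chi_0\in C_c^\infty(-h,0)$. Put $\psi=\chi U^2$ and
$$\tilde q=q-2\,(iksU,\,U')\cdot\big(U\nabla\chi+2\chi U'e_d\big)-\Delta\psi-k^2\nabla\psi\cdot\nabla\psi .$$
Then $\tilde q\in\mathcal Q$. The second term equals $-2u^{-1}\nabla u\cdot\nabla\psi$ where $u\neq0$, and direct differentiation shows that $\tilde u=ue^{k^2\psi}$ solves $\Delta\tilde u+k^2\tilde q\tilde u=0$. Clearly $\tilde u=u$ outside the layer. Finally, $\tilde q(\cdot,0)=q(\cdot,0)-\Delta\chi$ depends on $x'$. ∎

**Remark 4.3.** Let $q$ be non-dispersive, and fix one $k$ at which the direct problem is uniquely solvable. The periodic part $v$ of $u$ is $C^1$ and has a bounded Laplacian. Choose $\chi\in C_c^\infty(\Omega)$ with $\chi v\neq0$. The computation above, with $\psi=\chi v^2$, produces a bounded complex index $\tilde q(x)$ with the same field outside the layer. Since $\tilde u\ne u$, we have $\tilde q\ne q$. Thus one frequency never suffices.

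## 5. Proof of Theorem 2.2: relief gratings

We show that (4.2) holds for every direction with $|s|^2<q_{\min}$. A vertical translation does not change $M$, so we assume $b=0$ in Steps 1–3. Write $c=c_+$.

For $k=i\kappa$ and $\alpha=i\kappa s$ we have
$$\operatorname{Re}\mathfrak a(v,v)\ge\|\nabla v\|^2+\kappa^2(q_{\min}-|s|^2)\|v\|^2 .$$
So $A_m(i\kappa)$ is real-analytic for all $\kappa>0$, and it vanishes for $m\notin M\cup\{0\}$. The periodic part $v$ of the total field solves
$$Lv:=-\Delta v+2\kappa s\cdot\nabla'v+\kappa^2(q-|s|^2)v=0\quad\text{on }\mathbb T\times\mathbb R,$$
and $w:=v-e^{\kappa cx_d}$ belongs to $H^1(\mathbb T\times\mathbb R)$.

The operator $L$ is real and coercive on this space, so $v$ is real. Testing with positive parts gives the weak maximum principle. Let $L_0$ denote $L$ with $q=1$. Then $L_0w=-\kappa^2(q-1)v$.

**Step 1: pointwise bounds.** For $\lambda>0$ define the positive $C^1$ function
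$$V_\lambda=e^{\kappa cx_d}+\frac{c-\lambda}{c+\lambda}e^{-\kappa cx_d}\ \ (x_d\ge0),\qquad V_\lambda=\frac{2c}{c+\lambda}e^{\kappa\lambda x_d}\ \ (x_d\le0).$$
Let $\lambda_1^2=q_{\min}-|s|^2$ and $\lambda_2^2=\|q\|_\infty-|s|^2$. Then $LV_{\lambda_2}\le0\le LV_{\lambda_1}$, and $v-V_\lambda\in H^1$. The maximum principle gives
$$V_{\lambda_2}\le v\le V_{\lambda_1},\qquad\text{and hence}\qquad|w|\le2 .\tag{5.1}$$

**Step 2: $A_0(i\kappa)$ is not exponentially small.** Average the equation for $w$ over $x'$ and solve the resulting ordinary differential equation. This gives
$$A_0(i\kappa)=-\frac\kappa{2c}\int_{x_d<0}(q-1)\,v\,e^{\kappa cx_d}dx .$$
Let $0<\delta'<\delta$. The integrand has one sign for $x_d>-\delta$, and $q-1$ does not vanish a.e. for $x_d>-\delta'$. By (5.1),
$$|A_0(i\kappa)|\ge C_{\delta'}\,\kappa\,e^{-\kappa(c+\lambda_2)\delta'}-Ce^{-\kappa c\delta},\qquad C_{\delta'}>0 .$$
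Since $\delta'$ is arbitrarily small, $A_0(i\kappa)$ is not $O(e^{-a\kappa})$ as $\kappa\to\infty$ for any $a>0$.

**Step 3: $w$ is exponentially small over a groove.** Choose a point $Q$ on the plane $x_d=0$ and $R>0$ such that $q=1$ in the ball $B(Q,2R)\subset\mathbb R^d$. Then $L_0w=0$ there. For $\Psi=2\exp\big(\theta\kappa(|x-Q|^2-4R^2)\big)$ we have
$$L_0\Psi=\big[\kappa^2c^2-2d\theta\kappa-4\theta^2\kappa^2|x-Q|^2+4\theta\kappa^2s\cdot(x'-Q')\big]\Psi .$$
This is non-negative in the ball for all $\kappa\ge1$ if $\theta>0$ is small. On the boundary of the ball, $\Psi=2\ge|w|$. Hence
$$|w|\le2e^{-3\theta R^2\kappa}\qquad\text{in }B(Q,R).$$

Suppose that (4.2) fails. Take $\varphi$ from Lemma 3.5, supported in $|x'-Q'|<R$. The Fourier spectrum of $w(\cdot,0)$ lies in $M\cup\{0\}$, so
$$A_0(i\kappa)=\int w(x',0)\varphi(x')\,dx'=O(e^{-3\theta R^2\kappa}).$$
This contradicts Step 2. Thus (4.2) holds, and Proposition 4.2(2) proves the theorem for non-resonant directions.

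**Step 4: removal of (N1) when $d=2$.** Assume (2.4) and $q\ne\tilde q$. Step 1 of Proposition 4.2 still gives $q_-=\tilde q_-$ and $A_p\equiv\tilde A_p$. Define $f$ and $F_n$ as in Lemma 3.3. For $m\neq0$, consider the column
$$C_m=\big(F_{p-m}(|p|+|m|)\big)_{p\ne0}.$$
The case $m=0$ of Lemma 3.3(2) gives $F_n(|n|)=0$ for all $n\ne0$. If $pm<0$, then $|p|+|m|=|p-m|$. So $C_m$ is supported on the indices $p$ that have the sign of $m$.

Let $m\in M$. Now $k_m=|m|/(1-s\operatorname{sgn}m)$, so the set $J$ of Lemma 4.1 is either $\{m\}$ or $\{m,m'\}$, where $mm'<0$ and $|m'|\le C|m|$.

In the first case $C_m=0$, as in (4.4). In the second case, (4.1) shows that all $2\times2$ minors of the columns $m,m'$ of $S-\tilde S$ vanish identically. By (3.4), $C_m$ and $C_{m'}$ are linearly dependent. Their supports are disjoint, so one of them is zero.

By (4.2) with $n=0$, we have $\sum_{m\in M}1/|m|=\infty$. The same is therefore true of the set $M'=\{m\neq0:C_m=0\}$. For fixed $n$, each large value of $|m|+|m+n|$ is taken at most twice. So $M'$ satisfies (4.2), and Lemma 3.4(1) gives $f=0$, a contradiction. ∎

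## 6. Proof of Theorem 2.3: TM polarization

The form (3.1) becomes
$$\mathfrak a(v,\varphi)=\int_\Omega\big(\varepsilon^{-1}\nabla_\alpha v\cdot\nabla_{-\alpha}\overline\varphi-k^2v\overline\varphi\big)dx-i\sum_\pm\sum_p\varepsilon_\pm^{-1}\beta_p^\pm v_p^\pm\overline{\varphi_p^\pm}.\tag{6.1}$$
We use incidence from above only, for which (3.2) is unchanged. Lemmas 3.1 and 3.2 hold for this form, as shown in the appendix. Hence so does Lemma 4.1.

We use the theorem of Astala and Päivärinta [2]: *two real measurable conductivities on the unit disk, bounded above and below by positive constants, agree a.e. if their Dirichlet-to-Neumann maps agree.*

**Step 1: the static limit.** Let $k=i\kappa$, $\alpha=i\kappa s$ and $m\ne0$. Since $|\varphi_m^+|\le C\|\nabla\varphi\|$, estimate (3.3) gives $\|\nabla v\|^2+\kappa\|v\|^2\le C$. In particular, $\kappa v\to0$ in $X$. Modulo constants, $v$ therefore converges weakly to the unique solution of
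$$\int_\Omega\varepsilon^{-1}\nabla v\cdot\nabla\overline\varphi\,dx+\sum_\pm\sum_p\varepsilon_\pm^{-1}|p|\,v_p^\pm\overline{\varphi_p^\pm}=2|m|\overline{\varphi_m^+}.$$
Extend this limit to $x_2<-h$ as a bounded harmonic function.

The conformal map $x\mapsto e^{x_2-ix_1}$ sends the half-cylinder $x_2<0$ onto the punctured unit disk and preserves the conductivity equation. The transported conductivity $\varepsilon^{-1}$ is constant near the origin, so the puncture is removable. Let $\Lambda$ be its Dirichlet-to-Neumann map, and let $|D|$ be the Fourier multiplier $|p|$.

The trace $g$ of the limit satisfies $(\Lambda+|D|)g=2|m|e^{imx_1}$. The operator $\Lambda+|D|$ is positive, and it is an isomorphism between the mean-zero subspaces of $H^{1/2}$ and $H^{-1/2}$. Hence the limits $S_{pm}^0=\lim_{\kappa\to0}S_{pm}$ satisfy
$$\delta_{pm}+S_{pm}^0=2|m|\,\big[(\Lambda+|D|)^{-1}\big]_{pm}\qquad(p,m\ne0).\tag{6.2}$$
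By [2], these numbers determine $\varepsilon$.

**Step 2: all orders are excited.** Let $G=\{p-m:p,m\ne0,\ p\ne m,\ S^0_{pm}\ne0\}$. By (6.2), $G=-G$. If $G\subset N\mathbb Z$ for some $N\ge2$, then $\Lambda$ commutes with the rotation by $2\pi/N$. By [2], $\varepsilon$ would then have period $2\pi/N$, which is excluded. So $G$ generates $\mathbb Z$.

Let $\ell=p-m\in G$ with $S^0_{pm}\neq0$, and let $j\in\mathbb Z$. Relabeling the modes gives
$$S_{j+\ell,j}(i\kappa,m-j)=S_{pm}(i\kappa,0)\ne0\qquad\text{for small }\kappa .$$
The tube argument of Section 4.2 now yields a countable set $E$, containing the resonant directions, such that for $s\notin E$ we have $S_{j+\ell,j}\not\equiv0$ for all $j\in\mathbb Z$ and $\ell\in G$.

As in the induction of Section 4.2, $M\cup\{0\}$ is then invariant under addition of elements of $G$. Thus $M=\mathbb Z\setminus\{0\}$.

**Step 3: the competing substrate.** For $m=0$ and $\alpha=i\kappa s$, estimate (3.3) gives $\|v\|_X\le C$ and $\|\nabla v\|=O(\kappa^{1/2})$. Testing with $\varphi=1$ shows that
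$$1+A_0^+\to\frac{2c_+}{c_++\varepsilon_-^{-1}c_-}.$$
So the data determine $\varepsilon_-^{-1}-s^2\varepsilon_-^{-2}$. Consequently, either $\tilde\varepsilon_-=\varepsilon_-$, or $s\neq0$ and
$$\tilde\varepsilon_-=\varepsilon^*(s):=(s^{-2}-\varepsilon_-^{-1})^{-1}.$$
The four functions $(\sqrt{\varepsilon^*(s)}\pm s)/(1\pm s)$ are positive and real-analytic for $0<|s|<\rho$, and they tend to $0$ as $s\to0$. They are therefore non-constant on both intervals, and take rational values at only countably many points. Add these points to $E$. For $s\notin E$, every competitor with the same data then has $\tilde\varepsilon_-\ne1$ and satisfies (N1) and (N2).

**Step 4: conclusion.** For $s\notin E$, apply (4.1) to both media. Since $A_p\equiv\tilde A_p$ and $M=\mathbb Z\setminus\{0\}$, we obtain $S_{pm}\equiv\tilde S_{pm}$ for all $p$ and $m$. By Step 1, $\varepsilon=\tilde\varepsilon$. ∎

## 7. Appendix: well-posedness and analyticity of the forward problem

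The arguments are of the usual variational kind; compare [1].

*Proof of Lemma 3.1.* Put $a=\operatorname{Re}\alpha$. We have
$$\operatorname{Re}(\gamma_p^\pm)^2=\kappa^2\operatorname{Re}q_\pm-|\operatorname{Im}\alpha|^2+|a+p|^2\ge\kappa^2(\rho^2-r^2).$$
By our choice of branch, $\gamma_p^\pm$ is the principal square root of $(\gamma_p^\pm)^2$. Hence $\operatorname{Re}\gamma_p^\pm\ge\kappa(\rho^2-r^2)^{1/2}$. Pointwise,
$$\operatorname{Re}\big(\nabla_\alpha v\cdot\nabla_{-\alpha}\overline v\big)=|\nabla_av|^2-|\operatorname{Im}\alpha|^2|v|^2 .$$
For both forms (3.1) and (6.1), it follows that
$$\operatorname{Re}\mathfrak a(v,v)\ge c\|\nabla_av\|^2+c\kappa\|v(\cdot,0)\|_{L^2(\mathbb T)}^2-C\kappa^2\|v\|^2 ,$$
with constants independent of $a$. Since $\|v\|^2\le C\big(\|\partial_dv\|^2+\|v(\cdot,0)\|^2\big)$, this gives (3.3) for small $\kappa$.

The numbers $-i\beta_p^\pm-|p|$ are holomorphic in the parameters. They are bounded uniformly in $p$, locally in the parameters. Thus $\mathcal A$, and hence its inverse, depends analytically on the parameters. ∎

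*Proof of Lemma 3.2.* For $\alpha=ks$, the radicand in (2.3) is
$$P(k)=k^2c_\pm^2-2ks\cdot p-|p|^2 .$$
For real $k$ it lies in the closed upper half-plane. If $P(k_*)\ne0$, then $\beta_p^\pm$ is therefore holomorphic in $k=k_*+\zeta^2$ near $k_*$.

If $P(k_*)=0$, then $q_\pm$ is real and
$$k_*P'(k_*)=k_*^2c_\pm^2+|p|^2>0 .$$
So $\beta_p^\pm=\zeta\,g(k)$ on both sides of $k_*$, with $g$ holomorphic and $g(k_*)>0$. This happens for only finitely many $p$.

For large $|p|$, the functions $-i\beta_p^\pm-|p|$ are holomorphic and uniformly bounded in one fixed neighborhood of $k_*$. Hence $\mathcal A$ is holomorphic in $\zeta$. In the same way it is holomorphic in $k$ near $0$, where $\beta_0^\pm=kc_\pm$. At $k=i\kappa$ this extension is the operator of Lemma 3.1.

The form $\mathfrak a$ differs by a compact form from the coercive form
$$\int_\Omega(\nabla v\cdot\nabla\overline\varphi+v\overline\varphi)\,dx+\sum_\pm\sum_p|p|v_p^\pm\overline{\varphi_p^\pm}.$$
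For (6.1), insert the weights $\varepsilon^{-1}$ and $\varepsilon_\pm^{-1}$. By the analytic Fredholm theorem, each local family is either nowhere invertible or has a meromorphic inverse. The second alternative holds near $k=0$ by Lemma 3.1. Each alternative defines an open subset of $(0,\infty)$, so the second holds everywhere. This proves parts 1 and 2.

For part 3, the identity theorem shows that the function vanishes identically in the local variable at the accumulation point. The set of $k_*$ with this property is open and closed in $(0,\infty)$, so it is the whole half-line. The function then vanishes in a punctured complex neighborhood of $0$. By real-analyticity in $\kappa$, it vanishes at $(i\kappa,i\kappa s)$ for all $0<\kappa<\kappa_0$. ∎

## 8. Concluding remarks

One incident direction determines an arbitrary non-stratified periodic medium, provided the direction avoids a null set. Evanescent orders need not be measured if higher frequencies are available. Indeed, by Lemma 3.2 it is enough to know each $A_p$ on some interval of wave numbers where that order propagates.

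Several questions remain open.

- The competing media in Proposition 2.4 are dispersive. For non-dispersive media we do not know whether every non-resonant direction works, beyond the class of Theorem 2.2.
- We do not know whether a non-dispersive stratified medium can share its data with a non-dispersive grating.
- The proof relies on analytic continuation and gives no stability estimate.
- Periodicity is essential, because it creates the branch points. The argument does not apply to compactly supported inhomogeneities.
- For the full Maxwell system, two polarizations share each Rayleigh frequency and the static limit is nonlinear, so further ideas are needed.
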